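\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\lmT}{\lambda\mu^{\mathbf T}}
\newcommand{\lmV}{\lambda\mu^{\mathbf{Tv}}}
\newcommand{\ID}{\widehat{\mathrm{ID}}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\N}{\mathtt N}
\newcommand{\suc}{\mathtt S}
\newcommand{\nrec}{\mathtt{nrec}}
\newcommand{\throw}{\mathtt{throw}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\pole}{\mathord{\bot\!\!\!\bot}}
\newcommand{\num}[1]{\overline{#1}}
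\newcommand{\ns}{\mathbin{\#}}

\begin{document}

\title{The symmetric $\lmT$-calculi:\\ one fixed point per type level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\lmT$-calculus of Geuvers, Krebbers and McKinna adds call-by-name control to G\"odel's $\mathbf T$. It is strongly normalizing and has the strength of Peano arithmetic. We study the extension $\lmT_k$ in which the recursor is unrestricted and a $\mu$-abstraction of type level at most $k$ may capture its context from any argument position. These calculi are non-deterministic, and their union contains the call-by-value rules.

We prove that all of them are strongly normalizing, and we determine the exact strength of each. The functions represented in $\lmT_k$ by their largest outputs are the provably recursive functions of the theory $\ID_k$ of $k$ times iterated fixed points. Moreover, strong normalization of $\lmT_k$ is equivalent to the $1$-consistency of $\ID_k$.
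\end{abstract}

\section{Introduction}

Geuvers, Krebbers and McKinna~\cite{GKM} combined Parigot's $\lambda\mu$-calculus~\cite{Par92} with the natural numbers and the recursor of G\"odel's $\mathbf T$. They proved that the resulting system $\lmT$ is confluent and strongly normalizing, and that it represents exactly the provably recursive functions of Peano arithmetic ($\PA$). Their recursor unfolds only on numerals, and their system lacks the call-by-value rule
\[
(\lambda x.b)(\mu\alpha.c)\ \to\ \mu\beta.c[\alpha:=[\beta](\lambda x.b)\Box]. \tag{$\mu V$}
\]
They identify this rule as the obstacle to extending their normalization proof, and leave the call-by-value case open.

This paper removes both restrictions and measures the effect, one type level at a time. In the calculus $\lmT_k$ the recursor unfolds on every successor, and a $\mu$-abstraction whose type has level at most $k$ may capture its context from every argument position. For each $k\in\{0,1,2,\dots,\infty\}$ we prove the following (Theorems~\ref{thm:sn}, \ref{thm:functions} and~\ref{thm:con}).
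\begin{enumerate}
\item $\lmT_k$ is strongly normalizing.
\item The functions that map $n$ to the largest numeral reachable from $t\,\num n$, for closed $t:\N\to\N$, are exactly the provably recursive functions of the fixed point theory $\ID_k$. The lengths of longest reductions have the same growth rates.
\item Over $\PA$, strong normalization of $\lmT_k$ is equivalent to the $1$-consistency of $\ID_k$.
\end{enumerate}
The same holds if we merely add $(\mu V)$ at levels $\le k$ to $\lmT$. So the rule adds no strength at type $\N$, but each further level takes the proof-theoretic ordinal one step along the sequence
\[
\varepsilon_0,\quad \varphi_{\varepsilon_0}(0),\quad \varphi_{\varphi_{\varepsilon_0}(0)}(0),\quad\dots
\]
In particular, already at level $1$ there is a single program whose outputs outgrow every function definable in $\mathbf T$. A call-by-value version of $\lmT$ arises by restricting the rules of $\lmT_\infty$ to values, so it is strongly normalizing whichever order of evaluation is chosen.

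\subsection{Our approach}
With $(\mu V)$ at a type $D$, any function on $D$, strict or not, can be captured as a continuation. This makes $\neg\neg D$ behave as a retract of $D$. Together with non-deterministic choice, it lets us store the realizers of a positive formula inside $D$, and so realize a fixed point axiom. Each iteration of fixed points takes one type level.

For the converse we must prove normalization with only $k$ iterations of fixed points, none of which is known to be least. We build reducibility candidates along orders that only appear to be well-founded, using one order for each level from $1$ to $k$. The difficulty is that $(\mu V)$ moves a $\mu$-abstraction from a low type to a high type, where induction along the low order is no longer valid. We solve this with a nested covering relation, so that the candidates of each level are closed under the derivations of all levels. Separate arguments show that neither the type $\N$ nor the types above level $k$ need a fixed point.

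\subsection{Related work}
The symmetric structural rule is due to Parigot~\cite{Par93}. Barbanera and Berardi~\cite{BB} introduced candidates defined as fixed points to normalize their symmetric calculus for classical logic and arithmetic. Yamagata~\cite{Yam} used transfinitely iterated candidates for the second-order symmetric $\lambda\mu$-calculus. Our candidates descend from these, and in view of this work termination alone is not unexpected. Our main contribution is the exact strength at each level.

David and Nour showed that the usual expansion lemmas fail for the symmetric rule~\cite{DN05}. They also gave an arithmetical normalization proof for the simply typed calculus without recursor and without the renaming rule $(\mu i)$~\cite{DN07}. The induction in our Lemma~\ref{lem:nat} is modelled on theirs. Our results show that, with a recursor, $\PA$ does not even prove termination of each single program once $k\geq1$.

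We use Parigot's syntax, as in~\cite{GKM}. This matters, because in de Groote's more liberal syntax Batty\'anyi found that symmetric reduction with renaming is not strongly normalizing; see~\cite{BN}. Confluent call-by-value calculi were normalized by Nakazawa~\cite{Nak}, without primitive datatypes, and by Krebbers~\cite{Kre}, with lists and with control restricted to arrow-free types.

The theories $\ID_k$ were analysed by Feferman~\cite{Fef}. The connection between fixed points and pseudohierarchies is due to Avigad~\cite{Avi}, and Probst~\cite{Pro} used pseudohierarchies to analyse fixed points with restricted induction. Our lower bound uses classical realizability in the style of Krivine~\cite{Kri}, with the step indices of Appel and McAllester~\cite{AM}.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:id} recalls the theories $\ID_k$ and constructs the orders we need.
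\item Section~\ref{sec:calc} defines the calculi.
\item Section~\ref{sec:real} extracts programs from proofs in $\ID_k$.
\item Section~\ref{sec:sn} proves strong normalization within $\ID_k$.
\item Section~\ref{sec:strength} combines the two bounds.
\end{itemize}

\section{Fixed point theories}\label{sec:id}

\begin{definition}
The theory $\ID_0$ is $\PA$ with symbols for all primitive recursive functions. To obtain $\ID_{k+1}$, take each formula $A(X,x)$ in the language of $\ID_k$ with an extra unary predicate $X$ that occurs only positively. Add a predicate $P$ \emph{of level $k+1$} with the axiom
\[
\forall x\,(P(x)\leftrightarrow A_P(x)),\qquad\text{where }A_P(x):=A(P,x),
\]
and extend induction to the new language. We write $\ID_\infty$ for the union of these theories, which is usually called $\ID_{<\omega}$.
\end{definition}

\begin{definition}
A function $f:\mathbb N\to\mathbb N$ is \emph{provably recursive} in a theory if there are primitive recursive $g,h$ such that the theory proves $\forall x\exists y\;g(x,y)=0$, and $f(n)=h(m)$ whenever $g(n,m)=0$. A theory is \emph{$1$-consistent} if all its $\Sigma^0_1$ theorems are true.
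\end{definition}

The ordinal of $\ID_k$ is $\gamma_k$, where $\gamma_0=\varepsilon_0$ and $\gamma_{k+1}=\varphi_{\gamma_k}(0)$, and that of $\ID_\infty$ is $\Gamma_0$~\cite{Fef}. The theory $\ID_\infty$ has the same arithmetical theorems as $\mathrm{ATR}_0$~\cite{Avi}. Our proofs do not use these two results.

\begin{convention}
A \emph{set of level $\ell$} is a class defined by a formula of $\ID_\ell$. These sets satisfy induction and are closed under arithmetical definitions, so we may reason about them as in $\ACA$~\cite{Sim}. A \emph{model} is a coded sequence of sets that is closed under join, Turing jump and Turing reducibility. A model is therefore closed under arithmetical definitions.
\end{convention}

\begin{definition}
A \emph{scale} consists of a model $M$, a linear order $L$ with least element $0$, an operation $\#$ on $L$ and a set $I\subseteq L$, such that:
\begin{enumerate}
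\item $\#$ is commutative, associative and strictly increasing, with unit $0$;
\item $L$ and $\#$ are in $M$, and every non-empty subset of $L$ in $M$ has a least element;
\item $I$ is an initial segment that contains $0$ and is closed under $\#$, and $L\setminus I$ is non-empty and has no least element.
\end{enumerate}
\end{definition}

\begin{fact}[Overspill]\label{fact:over}
A subset of $L$ that is in $M$ and includes $L\setminus I$ meets $I$.
\end{fact}

Indeed, its least element lies in $I$. For a family $(H_a)$ indexed by a linear order we write $H_{<a}$ for $\bigcup_{b<a}H_b$. The next lemma is the usual pseudohierarchy argument~\cite[Section~V.4]{Sim}, arranged so that it uses one fixed point.

\begin{lemma}\label{lem:scale}
Let $\phi$ be arithmetical and let $Q$ be a set of level $\ell-1$. Provably in $\ID_\ell$, there are a scale and a family $(H_a)_{a\in L}$, all of level $\ell$, such that $Q,H\in M$ and
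\[
H_a=\{x\mid\phi(x,H_{<a},Q)\}\qquad\text{for all }a\in L.
\]
\end{lemma}

\begin{proof}
For a linear order $W$, let $\omega^W$ be the set of finite non-increasing sequences from $W$, ordered lexicographically, and let $\#$ merge two sequences. This satisfies (1). Let $W_e$ be the $e$-th $Q$-recursive relation. Let $\psi(e)$ say that $W_e$ is a linear order and that, for $L=\omega^{W_e}$, there are $H$ and $M$ satisfying (2), $Q,H\in M$ and the recursion equation. This formula is $\Sigma^1_1$ in $Q$.

The normal form theorem and the Kleene--Brouwer ordering~\cite[Section~V.1]{Sim} give a primitive recursive $g$ such that $W_{g(e)}$ is a linear order, and witnesses for $\psi(e)$ and descending sequences in $W_{g(e)}$ can be defined arithmetically from each other and $Q$. By the recursion theorem choose $e$ with $W_e=W_{g(e)}$. Call this order $W$, and put $L=\omega^W$. Both have level $\ell-1$.

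We try to construct witnesses for $\psi(e)$ by one arithmetical recursion along $L+\omega$. It first builds $H$ and then the finite jumps of the join of $Q$ and $H$, and $M$ consists of the sets recursive in one of these jumps. As in~\cite{Avi}, put the recursion clause and its negation in negation normal form. Replace ``$y$ belongs to stage $b$'' by $P(\langle b,y,1\rangle)$ and its negation by $P(\langle b,y,0\rangle)$. The two resulting clauses form a positive operator, which has a fixed point $P$ of level $\ell$. Transfinite induction shows that exactly one of $P(\langle a,x,0\rangle)$ and $P(\langle a,x,1\rangle)$ holds, so $P$ carries out the recursion. Transfinite induction also gives (2).

These instances of transfinite induction follow from finitely many instances along $W$, since $\ACA$ proves that $\omega^W$ is well-ordered if $W$ is~\cite{Hir}. If one of the latter instances fails, we obtain a descending sequence in $W$, and from it witnesses for $\psi(e)$. If they all hold, we obtain witnesses for $\psi(e)$, and from them a descending sequence. So in both cases we have $H$, $M$ and a sequence $w_0>w_1>\cdots$ in $W$, all of level $\ell$.

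Let $I$ consist of the sequences whose entries are all below every $w_i$. It is an initial segment closed under $\#$. A sequence outside $I$ has an entry $\geq w_i$ for some $i$, and then $\langle w_{i+1}\rangle$ is a smaller sequence outside $I$. Hence (3) holds.
\end{proof}

\section{The $\lmT_k$-calculi}\label{sec:calc}

\begin{definition}
\emph{Types}, \emph{terms} and \emph{commands} are those of $\lmT$:
\begin{align*}
\rho,\sigma,\tau&::=\N\mid\sigma\to\tau\\
t,r,s&::=x\mid\lambda x.t\mid ts\mid\mu\alpha.c\mid 0\mid\suc t\mid\nrec\ r\ s\ t\\
c,d&::=[\alpha]t
\end{align*}
The \emph{level} of a type is given by $\lev(\N)=0$ and $\lev(\sigma\to\tau)=\max(\lev(\sigma)+1,\lev(\tau))$.
\end{definition}

An \emph{expression} is a term or a command. All variables carry a type, and all expressions are assumed to be well-typed. Abstraction and application are typed as usual, $0:\N$, and $\suc t:\N$ if $t:\N$. We have $\nrec\ r\ s\ t:\rho$ if $r:\rho$, $s:\N\to\rho\to\rho$ and $t:\N$. The term $\mu\alpha.c$ has the type of $\alpha$, and $[\alpha]t$ requires $t$ to have the type of $\alpha$.

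Bound variables are always chosen fresh. We write $\num n$ for $\suc^n0$ and $0_\rho$ for $\lambda\vec x.0:\rho$. We write $\throw_\alpha\,t$ for $\mu\gamma.[\alpha]t$, with $\gamma$ fresh and of any type.

\begin{definition}
An \emph{operator} $\op$ is application, $\suc$ or $\nrec$, with fixed argument types. A \emph{frame} has the form $F\equiv\op(t_1,\dots,\Box,\dots,t_m)$. Given $k\leq\infty$, a frame, and likewise the position of its hole, is \emph{active} if it has the form $\Box s$ or the type of its hole has level at most $k$.

A \emph{continuation} has the form $K\equiv[\beta]F_1[\cdots F_n[\Box]\cdots]$ with $n\geq0$ and all $F_i$ active. The \emph{structural substitution} $e[\alpha:=K]$ recursively replaces each command $[\alpha]t$ in $e$ by $K[t[\alpha:=K]]$.
\end{definition}

\begin{definition}
Reduction $\to$ in $\lmT_k$ is the compatible closure of the following rules.
\begin{align*}
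(\lambda x.b)u&\to b[x:=u]\tag{$\beta$}\\
\nrec\ r\ s\ 0&\to r\tag{$0$}\\
\nrec\ r\ s\ (\suc t)&\to s\ t\ (\nrec\ r\ s\ t)\tag{$\suc$}\\
F[\mu\alpha.c]&\to\mu\beta.c[\alpha:=[\beta]F]\quad\text{if $F$ is active}\tag{$\mu$}\\
[\beta]\mu\alpha.c&\to c[\alpha:=[\beta]\Box]\tag{$\mu i$}\\
\mu\alpha.[\alpha]t&\to t\quad\text{if $\alpha$ is not free in $t$}\tag{$\mu\eta$}
\end{align*}
Its reflexive and transitive closure is $\tto$.

The calculus $\lmT$ of~\cite{GKM} restricts $(\suc)$ to numerals $t$, and $(\mu)$ to the frames $\Box s$, $\suc\Box$ and $\nrec\ r\ s\ \Box$. The calculus $\lmV_k$ extends $\lmT$ by $(\mu V)$ for $\alpha$ of level at most $k$. We write $\red$ for its reduction, so ${\red}\subseteq{\to}$.
\end{definition}

We prove lower bounds for $\lmV_k$ and upper bounds for $\lmT_k$.

\begin{fact}\label{fact:basic}
Reduction preserves types. The following hold in $\lmT_k$, with or without $(\mu\eta)$.
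\begin{enumerate}
\item $K[\mu\alpha.c]\to^+c[\alpha:=K]$.
\item If $e\to e'$, then $e[x:=u]\to e'[x:=u]$ and $e[\alpha:=K]\to^+e'[\alpha:=K]$.
\item Reducing $u$, or the terms in $K$, gives a reduction ($\tto$) of $e[x:=u]$, or of $e[\alpha:=K]$.
\item Let $\Theta$ be a set of types closed under taking domains and codomains. Call $e$ a \emph{$\Theta$-expression} if all its subterms and variables have types in $\Theta$. Reducts of $\Theta$-expressions are $\Theta$-expressions.
\end{enumerate}
\end{fact}

\begin{proof}
Item (1) is by induction on $K$, and the others are by induction on $e$. In (2), a $(\mu i)$-redex $[\alpha]\mu\gamma.c$ becomes $K[\mu\gamma.c[\alpha:=K]]$, to which (1) applies.
\end{proof}

\begin{example}
For $a$ and $b$ of the same type define
\[
a\oplus b:=\mu\alpha.[\alpha](\lambda x^\N.a)(\throw_\alpha\,b).
\]
Then $a\oplus b\red^*a$ by $(\beta)$ and $(\mu\eta)$, and $a\oplus b\red^*b$ by $(\mu V)$ at type $\N$, $(\mu i)$ and $(\mu\eta)$. So choice is available at all types, for every $k$. An empty choice means $0_\rho$.
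\end{example}

Since the calculi are not confluent, we have to say which output of a program counts.

\begin{definition}
A closed term $t:\N\to\N$ \emph{represents} $f$ in a calculus if, for every $n$, the largest $m$ such that $t\,\num n$ reduces to $\num m$ is $f(n)$.
\end{definition}

For $\lmT$ this agrees with the usual notion. Closed normal terms of type $\N$ are numerals in $\lmT$~\cite{GKM}, and hence in its extensions. Once strong normalization is known, every closed term of type $\N\to\N$ therefore represents a function.

\section{Realizability of $\ID_k$ in $\lmV_k$}\label{sec:real}

In this section we turn a proof of $\forall x\exists y\;g(x,y)=0$ in $\ID_k$ into a program that can reach a witness.

Formulas are built from equations and atoms $P(s)$ by $\to$ and $\forall$. The formula $\bot$ is $0=1$, and the other connectives are defined classically. A formula is \emph{guarded} if it is generated by
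\[
G::=s=s'\mid\forall y\,G\mid G\to G\mid P(s)\to G.
\]
Replacing each atom $P(s)$ by $\neg\neg P(s)$ preserves positivity and classical equivalence, so we assume that every $A_P$ is guarded. A guarded formula consists of a list of \emph{premises} $G_1,\dots,G_m$ followed by an equation, its \emph{conclusion}. Here we count a quantifier $\forall y$ as a premise, written $\mathrm{Nat}(y)$.

\begin{definition}
Let $D_0:=\N$ and $D_{j+1}:=D_j\to D_j$, so that $\lev(D_j)=j$. The type $A^*$ of a formula is given by
\[
(s=s')^*=\mathrm{Nat}(y)^*=\N,\quad (A\to B)^*=A^*\to B^*,\quad(\forall y\,A)^*=\N\to A^*,
\]
and $P(s)^*=D_j$ if $P$ has level $j$.
\end{definition}

Fix a $\mu$-variable $\delta:\N$, and let $\Lambda_\rho$ be the set of terms of type $\rho$ with no free variable other than $\delta$.

Consider a predicate $P$ of level $j\leq k$, and put $D=D_j$ and $V=D_{j-1}$. Give $A_P$ the sign $+$. Recursively, give the premises of a guarded formula the sign opposite to that of the formula. Then every atom $P(s)$ receives the sign $+$. We encode realizers of positive formulas in $D$, and those of negative formulas in $D\to\N$.

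\begin{definition}\label{def:ep}
For each signed formula $G$ so obtained we define terms $e_G$ and $p_G$. Arguments on the left stand for $\lambda$-abstractions.
\begin{enumerate}
\item If $G$ is $P(s)$, then $e_G$ and $p_G$ are the identity on $D$.
\item If $G$ is $\mathrm{Nat}(y)$ or an atom whose predicate has lower level, then $G^*=D_h$ with $h<j$. Let $\mathit{in}:D_h\to V$ add $j-1-h$ vacuous abstractions, and let $\mathit{out}:V\to D_h$ supply as many arguments $0_\rho$, so that $\mathit{out}(\mathit{in}\,t)\red^*t$. According to the sign, put
\begin{align*}
(+)\quad e_G\,t&:=\lambda x.\mathit{in}\,t,& p_G\,d&:=\mathit{out}(d\,0_V),\\
(-)\quad e_G\,t&:=\lambda d.(\lambda x^V.0)(d(\mathit{in}\,t)),& p_G\,\kappa&:=\mathit{out}(\mu\alpha^V.[\delta]\kappa(\lambda x.\throw_\alpha\,x)).
\end{align*}
\item If $G$ is guarded with premises $G_1,\dots,G_m$, write $e_h,p_h$ for their terms and $k_\alpha$ for $\lambda x.\throw_\alpha\,x:D\to\N$. Put
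\begin{align*}
(+)\quad e_G\,t&:=\mu\alpha^D.[\delta]\,t\,(p_1k_\alpha)\cdots(p_mk_\alpha),\\
p_G\,d\,\vec u&:=(\lambda x.(e_1u_1\oplus\cdots\oplus e_mu_m)\,x)\,d,\\
(-)\quad e_G\,t&:=\lambda d.\,t\,(p_1d)\cdots(p_md),\\
p_G\,\kappa\,\vec u&:=\kappa\,(e_1u_1\oplus\cdots\oplus e_mu_m).
\end{align*}
\end{enumerate}
We write $e_P:A_P^*\to D$ and $p_P:D\to A_P^*$ for the terms belonging to $A_P$ itself.
\end{definition}

\begin{definition}
Fix $R\subseteq\mathbb N$. Let $\pole_i$ be the set of $t\in\Lambda_\N$ such that $[\delta]t\red^*[\delta]\num m$ for some $m\in R$, or $[\delta]t$ has a $\red$-reduction of length $i$. For closed $A$ define $|A|_i\subseteq\Lambda_{A^*}$ by recursion on $i$ and then on $A$, identifying closed arithmetical terms with their values:
\begin{align*}
|n=n'|_i&:=\Lambda_\N\text{ if $n=n'$, and $\pole_i$ otherwise,}\\
|A\to B|_i&:=\{t\mid tu\in|B|_l\text{ for all }l\leq i\text{ and }u\in|A|_l\},\\
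|\forall y\,A(y)|_i&:=\{t\mid t\,\num n\in|A(n)|_i\text{ for all }n\},\\
|P(n)|_i&:=\{d\mid p_P\,d\in|A_P(n)|_l\text{ for all }l<i\},\\
|\mathrm{Nat}(n)|_i&:=\{u\mid u\red^*\num n\}.
\end{align*}
A term \emph{realizes} $A$ if it lies in $|A|_i$ for all $i$ and $R$.
\end{definition}

\begin{fact}\label{fact:real}
The sets $|A|_i$ decrease with $i$ and are closed under $\red$-expansion. For closed guarded $G$ we have $t\in|G|_i$ iff $t\,\vec u\in\pole_l$ for all $l\leq i$, all values of the quantified variables that make the conclusion false, and all $u_h\in|G_h|_l$ $(1\leq h\leq m)$.
\end{fact}

\begin{proof}
The first claim is by induction along the definition. The second follows from it by induction on $m$.
\end{proof}

For $\kappa:D\to\N$ put $\widehat\kappa:=\lambda x.\throw_\delta(\kappa x)$.

\begin{lemma}\label{lem:retract}
Let $G$ be a closed instance of a signed formula, and let $t\in|G|_i$. If the sign is $+$, then $p_G(e_Gt)\in|G|_i$. If it is $-$, then $p_G\,\widehat{e_Gt}\in|G|_i$.
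\end{lemma}

\begin{proof}
By induction on $G$, following Definition~\ref{def:ep}. In case (1) and the positive case of (2), the term $\beta$-reduces to $t$. In the negative case of (2),
\begin{align*}
p_G\,\widehat{e_Gt}&\red^*\mathit{out}(\mu\alpha.[\delta](\lambda x.0)(\throw_\alpha(\mathit{in}\,t)))\\
&\red^*\mathit{out}(\mu\alpha.[\alpha]\mathit{in}\,t)\red^*t,
\end{align*}
using $(\mu V)$ at type $V$.

In case (3), take $l$ and $\vec u$ as in Fact~\ref{fact:real}. Suppose the sign is $+$, and let $\kappa\equiv\lambda x.(e_1u_1\oplus\cdots\oplus e_mu_m)x$. By $(\beta)$, then $(\mu V)$ at type $D$, and then $(\mu i)$, we have
\begin{align*}
[\delta]\,p_G(e_Gt)\,\vec u&\red^*[\delta]\,\kappa\,(\mu\alpha.[\delta]\,t\,(p_1k_\alpha)\cdots(p_mk_\alpha))\\
&\red^*[\delta]\,t\,(p_1\widehat\kappa)\cdots(p_m\widehat\kappa).
\end{align*}
For each $h$ we have $\widehat\kappa\red^*\widehat{e_hu_h}$, so $p_h\widehat\kappa\in|G_h|_l$ by the induction hypothesis. Hence $t\,(p_1\widehat\kappa)\cdots(p_m\widehat\kappa)\in\pole_l$, and therefore $p_G(e_Gt)\,\vec u\in\pole_l$.

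Suppose the sign is $-$, and let $d\equiv e_1u_1\oplus\cdots\oplus e_mu_m$. Then
\[
[\delta]\,p_G\,\widehat{e_Gt}\ \vec u\red^*[\delta]\,t\,(p_1d)\cdots(p_md).
\]
Since $d\red^*e_hu_h$, the induction hypothesis gives $p_hd\in|G_h|_l$, and we conclude in the same way.
\end{proof}

\begin{theorem}\label{thm:real}
From a proof of a sentence in $\ID_k$ one can compute a realizer of it.
\end{theorem}

\begin{proof}
We interpret the rules of minimal logic by abstraction and application. By induction on a derivation, substituting numerals for its number variables and members of $|B|_i$ for its assumptions $B$ gives a member of $|A|_i$, where $A$ is its conclusion. The introduction rules use Fact~\ref{fact:real}. For $\forall$-elimination, note that each primitive recursive function is computed under $\red$ by its usual $\mathbf T$-term. It remains to realize the axioms.

\emph{Fixed points.} By Lemma~\ref{lem:retract}, $\lambda xt.e_Pt$ realizes $\forall x(A_P(x)\to P(x))$. For the converse implication take $r\equiv\lambda xd.p_Pd$. Let $d\in|P(n)|_i$, and take $l\leq i$ and $\vec u$ for $A_P(n)$ as in Fact~\ref{fact:real}. We need $r\,\num n\,d\,\vec u\in\pole_l$. This is trivial for $l=0$. Otherwise $p_P\,d\,\vec u\in\pole_{l-1}$, and $r\,\num n\,d\,\vec u$ reduces to this term in at least one step.

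\emph{Classical logic.} For an equation $E$, the term $\lambda f.f(\lambda x.x)$ realizes $\neg\neg E\to E$. In minimal logic, double negation elimination passes from $B$ to $C\to B$ and to $\forall y\,B$. So it is derivable for guarded formulas, then for $P(x)$ by the fixed point axiom, and then for all formulas. This also gives $\bot\to A$ for every $A$.

\emph{Equations.} A true sentence $\forall\vec x(E_1\to\cdots\to E_m\to E)$, with equations $E_h$ and $E$, is realized by $\lambda\vec x\vec u.u_1\oplus\cdots\oplus u_m$. This covers the axioms for equality and for the function symbols, except for $\forall xy(x=y\to P(x)\to P(y))$. That axiom is realized by $\lambda xyud.\,d\oplus r'yu$, where $r'$ realizes $\forall y(\bot\to P(y))$.

\emph{Induction.} If $r\in|A(0)|_i$ and $s\in|\forall y(A(y)\to A(y+1))|_i$, then $\nrec\ r\ s\ \num n\in|A(n)|_i$ by induction on $n$.
\end{proof}

\begin{corollary}\label{cor:extract}
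From a proof of $\forall x\exists y\;g(x,y)=0$ in $\ID_k$ one can compute a closed $t:\N\to\N$ such that, for all $n$ and $i$,
\begin{quote}
$t\,\num n\red^*\num m$ for some $m$ with $g(n,m)=0$, or $t\,\num n$ has a $\red$-reduction of length $i$.
\end{quote}
For each given proof and $i$, this statement has a proof in $\PA$, which can be found primitive recursively.
\end{corollary}

\begin{proof}
Let $r$ realize $\forall x\neg\forall y\neg(g(x,y)=0)$, and put
\[
t:=\lambda x.\mu\delta.[\delta]\,r\,x\,(\lambda yu.y\oplus u).
\]
Given $n$, take $R=\{m\mid g(n,m)=0\}$. Then $\lambda yu.y\oplus u\in|\forall y\neg(g(n,y)=0)|_i$: choose $y$ if the equation is true, and $u$ if it is false. Hence $r\,\num n\,(\lambda yu.y\oplus u)\in\pole_i$. Since $\mu\delta.[\delta]\num m\red\num m$, the statement follows.

For a given proof and $i$, the argument uses the sets $|A|_l$ only for $l\leq i$ and for instances of finitely many formulas. Unfolding the definition gives arithmetical definitions of these sets, so the argument becomes a proof in $\PA$.
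\end{proof}

\section{Strong normalization of $\lmT_k$}\label{sec:sn}

Let $\to_B$ be reduction by $(\mu\eta)$, and let $\to_A$ be reduction by the other rules. Unlike in~\cite{GKM}, the rule $(\mu i)$ belongs to $\to_A$. We treat $\to_A$ by reducibility and then postpone $\to_B$.

\subsection{Strong normalization of $\to_A$}

Fix a finite $k$ and a finite set $\Theta\ni\N$ of types that is closed under domains and codomains. We argue in $\ID_k$, and we omit the subscript $A$. Let $\SN$ be the set of expressions whose reductions have bounded length. By K\"onig's lemma, these are the expressions with no infinite reduction. Note that every reduct of $\mu\alpha.c$ now has the form $\mu\alpha.c'$ with $c\tto c'$.

\begin{definition}
Let $S$ and $X$ be sets of terms of the same type. We write $K\perp X$ if $K[t]\in\SN$ for all $t\in X$. We write $S\lhd_0X$ if $S\subseteq\SN$ and
\[
c[\alpha:=K]\in\SN\quad\text{whenever }t\in S,\ t\tto\mu\alpha.c\text{ and }K\perp X.
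\]
\end{definition}

\begin{fact}\label{fact:zero}
If $X\subseteq\SN$, then $[\beta]\Box\perp X$ and $X\lhd_0X$.
\end{fact}

\begin{proof}
An infinite reduction of $[\beta]t$ with $t\in\SN$ would pass through $c[\alpha:=[\beta]\Box]$ for some reduct $\mu\alpha.c$ of $t$. No $A$-rule depends on the names of free $\mu$-variables, so $c$ would have an infinite reduction too. The second claim follows from Fact~\ref{fact:basic}(1).
\end{proof}

We begin with the type $\N$. Let $T_\N$ be the set of all terms of type $\N$ in $\SN$, and for a set $X$ of terms of type $\N$ put
\[
\Psi(X):=\{t\mid\{t\}\lhd_0X,\text{ and }t\tto\suc u\text{ implies }u\in X\}.
\]
The operator $\Psi$ is monotone. The next lemma says that its least fixed point is the arithmetical set $T_\N$. This is why level $0$ adds no strength.

\begin{lemma}\label{lem:nat}
If $\Psi(X)\subseteq X$, then $T_\N\subseteq X$.
\end{lemma}

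\begin{proof}
Replacing $X$ by $\Psi(X)$, we may assume that $X$ is closed under reduction. Call a simultaneous structural substitution $\xi$ \emph{good} if each $\gamma$ in its domain has type $\N$ and satisfies $\xi(\gamma)\perp X$.

Given $\xi$, write an expression as $e\equiv C[c_1,\dots,c_p]$, where the $c_i$ are its maximal subcommands of the form $[\gamma]w$ with $\gamma\in\mathrm{dom}\,\xi$. The holes of $C$ may lie under binders. Put $e\succ C[d_1,\dots,d_p]$ whenever $c_i\xi\tto d_i$ for all $i$. Thus $e\succ e\xi$. We claim:
\begin{quote}
$(\dagger)$ If $e\succ e'\to e''$, then either the step is inside some $d_i$, so that $e\succ e''$, or $e\to e_1\succ e''$ for some $e_1$.
\end{quote}
No $A$-rule inspects a command that is a proper part of its redex. So a redex of $e'$ that is not inside any $d_i$ matches within $C$, and corresponds to a redex of $e$. Contract the latter to obtain $e_1$. The two contractions copy and erase the holes of $C$ in the same way. They may also apply a substitution $\theta$ to some $c_i$, and a corresponding substitution $\theta'$ to $d_i$. The substituted variable is bound in $C$, and the terms in $\theta\xi$ reduce to those in $\theta'$. If $\theta$ is structural, its head variable is fresh or heads a command of $C$, so it is not in $\mathrm{dom}\,\xi$. Hence
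\[
(c_i\theta)\xi\equiv(c_i\xi)(\theta\xi)\tto d_i\theta'
\]
by Fact~\ref{fact:basic}, and $c_i\theta$ has the same head variable as $c_i$. This proves $(\dagger)$.

For $e\in\SN$, let $|e|$ be the greatest length of a sequence that starts at $e$ and in each step passes to a one-step reduct or a proper subexpression. It is finite by K\"onig's lemma. We prove by induction on $|e|$ that, for all good $\xi$, we have $e\xi\in\SN$, and also $e\xi\in X$ if $e$ is a term of type $\N$. The lemma is the case where $\xi$ is empty.

Suppose $e\xi$ has an infinite reduction. Since $e\in\SN$, the second alternative of $(\dagger)$ occurs only finitely often. So some reduct of $e$ has a subcommand $[\gamma]w$ with $\xi(\gamma)[w\xi]\notin\SN$. But $w\xi\in X$ by the induction hypothesis, which contradicts $\xi(\gamma)\perp X$.

Now let $e$ be a term of type $\N$. We show that $e\xi\in\Psi(X)$. If $e\xi\tto\suc u$, then $(\dagger)$ gives $e\tto\suc w$ with $w\xi\tto u$, so $u\in X$ by the induction hypothesis. If $e\xi\tto\mu\alpha.c$, then $(\dagger)$ gives $e\tto\mu\alpha.d$ with $d\xi\tto c$. For $K\perp X$, extending $\xi$ by $\alpha:=K$ gives a good substitution. So $d\xi[\alpha:=K]\in\SN$ by the induction hypothesis, and $c[\alpha:=K]$ is a reduct of it.
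\end{proof}

At the levels $1,\dots,k$ we use scales $(M_j,L_j,\#,I_j)$, chosen below in such a way that each scale is coded in the model of the next one.

\begin{definition}
Let $1\leq j\leq k$. A \emph{$j$-derivation over $X$} is a family of sets $(S_a)_{a\leq a_0}$ that belongs to $M_j$, with $a_0\in I_j$ and
\[
S_a\lhd_{j-1}X\cup S_{<a}\qquad\text{for all }a\leq a_0.
\]
We write $S\lhd_jX$ if each $t\in S$ lies in the last set of a $j$-derivation over $X$ all of whose sets are included in $S$.
\end{definition}

Neither $S$ nor $X$ is required to belong to $M_j$. This allows us to use derivations of low level at types of high level.

\begin{fact}\label{fact:cover}
\begin{enumerate}
\item If $S\lhd_jX$ and $X\subseteq X'$, then $S\subseteq\SN$ and $S\lhd_jX'$.
\item If each $t\in S$ lies in some $S'\subseteq S$ with $S'\lhd_jX$, then $S\lhd_jX$.
\item If $S\lhd_jX$ and $j<k$, then $S\lhd_{j+1}X$.
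\item Every set $U$ has a largest subset $S$ with $S\lhd_jX$. This subset, written $\mathrm{Cl}_j(U,X)$, is uniformly arithmetical in $U$, $X$ and the first $j$ scales.
\end{enumerate}
\end{fact}

\begin{proof}
Item (1) is by induction on $j$, and (2) is immediate. Call \emph{pieces} the singletons $\{t\}\lhd_0X$ if $j=0$, and the unions $\bigcup_aS_a$ of $j$-derivations over $X$ if $j>0$. Derivations can be truncated, so each piece $Z$ satisfies $Z\lhd_jX$. Hence $S\lhd_jX$ iff $S$ is a union of pieces. For (3), each piece belongs to $M_{j+1}$, and so forms a $(j+1)$-derivation with $a_0=0$. For (4), take the union of the pieces included in $U$. Quantifiers over $M_j$ are number quantifiers.
\end{proof}

We write $\op(\vec S)$ for $\{\op(\vec t\,)\mid t_i\in S_i\text{ for all }i\}$. A \emph{contractum} of $\op(\vec S)$ is a term obtained from some $\op(\vec t\,)\in\op(\vec S)$ by first reducing the $t_i$ and then applying $(\beta)$, $(0)$ or $(\suc)$ at the root.

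\begin{lemma}\label{lem:product}
Let $S_i\lhd_jX_i$ for $1\leq i\leq m$. Suppose that $Y\subseteq\SN$ contains all contracta of $\op(\vec S)$, and that
\[
\op(S_1,\dots,X_i,\dots,S_m)\subseteq Y\quad\text{for each active position }i.
\]
Then $\op(\vec S)\lhd_jY$.
\end{lemma}

\begin{proof}
By induction on $j$. Fix $t_i\in S_i$ for each $i$.

Let $j=0$. Since all $t_i$ are in $\SN$, a reduction of $\op(\vec t\,)$ that is infinite, or that reaches a $\mu$-abstraction, has a first step at the root. It suffices to show $\{r\}\lhd_0Y$ for the result $r$ of that step. If $r$ is a contractum, use Fact~\ref{fact:zero}. Otherwise $r\equiv\mu\beta.c[\alpha:=[\beta]F]$, where $t_i\tto\mu\alpha.c$ for an active position $i$, and the terms in $F$ are reducts of the other $t_h$.

Let $K\perp Y$. For $u\in X_i$, the command $K[F[u]]$ is a reduct of $K[\op(t_1,\dots,u,\dots,t_m)]\in\SN$. Hence $K[F]\perp X_i$, and so
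\[
c[\alpha:=[\beta]F][\beta:=K]\equiv c[\alpha:=K[F]]\in\SN.
\]
Taking $K\equiv[\gamma]\Box$ shows $r\in\SN$. By Fact~\ref{fact:basic}(2) the required condition passes from $r$ to its reducts. Thus $\{r\}\lhd_0Y$.

Let $j>0$. Choose $j$-derivations $(S_{i,b})_{b\leq a_i}$ over $X_i$, within $S_i$, with $t_i\in S_{i,a_i}$. Put $a_0=a_1\ns\cdots\ns a_m\in I_j$, and for $a\leq a_0$ put
\[
Z_a:=\bigcup\{\op(S_{1,b_1},\dots,S_{m,b_m})\mid b_i\leq a_i,\ b_1\ns\cdots\ns b_m=a\}.
\]
This family belongs to $M_j$, its sets are included in $\op(\vec S)$, and $\op(\vec t\,)\in Z_{a_0}$.

Suppose $Z_{<a}\subseteq\SN$, and take $\vec b$ as in the definition of $Z_a$. Apply the induction hypothesis to $S_{i,b_i}\lhd_{j-1}X_i\cup S_{i,<b_i}$ and the set $Y\cup Z_{<a}$. Its conditions hold because $\#$ is strictly increasing. By Fact~\ref{fact:cover} we get $Z_a\lhd_{j-1}Y\cup Z_{<a}$, and in particular $Z_a\subseteq\SN$.

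The set $\{a\mid Z_a\not\subseteq\SN\}$ belongs to $M_j$, and we have just shown that it has no least element. So it is empty, and $(Z_a)$ is a $j$-derivation over $Y$.
\end{proof}

We now choose the scales and interpret the types. Put $U_\N:=T_\N$. For $\rho=\sigma\to\tau$ and a set $Z$ of terms of type $\tau$, put
\[
U_\rho(Z):=\{t:\rho\mid t\in\SN,\text{ and }b[x:=u]\in Z\text{ whenever }t\tto\lambda x.b\text{ and }u\in T_\sigma\},
\]
and $U_\rho:=U_\rho(T_\tau)$.

\begin{definition}
The sets $T_\rho$ for arrow types $\rho=\sigma\to\tau$ in $\Theta$ are defined as follows. For $\ell=1,\dots,k$ in turn, let $Q$ code the first $\ell-1$ scales and the interpretations of the types of level below $\ell$. Lemma~\ref{lem:scale} provides the $\ell$-th scale and, simultaneously for all $\rho$ of level $\ell$, families in $M_\ell$ with
\[
H^\rho_a=\mathrm{Cl}_{\ell-1}\big(U_\rho(H^\tau_{<a}),\,H^\rho_{<a}\big)\qquad(a\in L_\ell).
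\]
Here $\lev(\sigma)<\ell$, and $H^\tau_{<a}$ is to be read as $T_\tau$ if $\lev(\tau)<\ell$. Put $T_\rho:=\bigcup_{a\in I_\ell}H^\rho_a$, which is a set of level $\ell$.

For $\lev(\rho)>k$, put $T_\rho:=\{t\mid tu\in T_\tau\text{ for all }u\in T_\sigma\}$, by recursion on $\rho$.
\end{definition}

From now on $\lhd$ means $\lhd_k$.

\begin{definition}
The set $T_\rho$ is a \emph{candidate} if
\begin{enumerate}
\item[(C1)] $T_\rho\subseteq U_\rho$, and
\item[(C2)] $S\subseteq U_\rho$ and $S\lhd T_\rho$ imply $S\subseteq T_\rho$.
\end{enumerate}
\end{definition}

A candidate contains the variables of its type and is closed under reduction. Indeed, the set $S$ of these variables and of all reducts of members of $T_\rho$ satisfies $S\subseteq U_\rho$ and $S\lhd_0T_\rho$.

\begin{lemma}\label{lem:low}
If $\lev(\rho)\leq k$, then $T_\rho$ is a candidate. If moreover $\rho\neq\N$, then $T_\rho\lhd\emptyset$.
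\end{lemma}

\begin{proof}
The case $\rho=\N$ is trivial. Let $\rho=\sigma\to\tau$ have level $\ell$. For $a\in I_\ell$ we have $H^\tau_{<a}\subseteq T_\tau$, which gives (C1). Also $(H^\rho_b)_{b\leq a}$ is an $\ell$-derivation over $\emptyset$, which gives $T_\rho\lhd\emptyset$.

We prove (C2) for $\lhd_j$ by induction on $j=\ell,\dots,k$. Let $(S_b)_{b\leq b_0}$ be a $j$-derivation over $T_\rho$ within $U_\rho$. We have to show $S_{b_0}\subseteq T_\rho$.

Let $j=\ell$ and fix $a\in L_\ell\setminus I_\ell$. We show $S_b\subseteq H^\rho_{a\#b}$ by induction on $b$, which is allowed because both families belong to $M_\ell$. The induction hypothesis and $a\notin I_\ell$ give
\[
T_\rho\cup S_{<b}\subseteq H^\rho_{<a\#b}\qquad\text{and}\qquad T_\tau\subseteq H^\tau_{<a\#b}.
\]
Hence $S_b\lhd_{\ell-1}H^\rho_{<a\#b}$ and $S_b\subseteq U_\rho(H^\tau_{<a\#b})$, so $S_b\subseteq H^\rho_{a\#b}$.

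For $t\in S_{b_0}$, the set $\{a\mid t\in H^\rho_{a\#b_0}\}\in M_\ell$ therefore includes $L_\ell\setminus I_\ell$. By overspill it contains some $a\in I_\ell$. Since $a\ns b_0\in I_\ell$, we get $t\in T_\rho$.

Let $j>\ell$. Then $T_\rho\in M_j$, so we may prove $S_b\subseteq T_\rho$ by induction on $b$. If $S_{<b}\subseteq T_\rho$, then $S_b\lhd_{j-1}T_\rho$, and the case $j-1$ applies.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\op$ have argument types $\rho_1,\dots,\rho_m$ and result type $\tau$, all in $\Theta$, and let $T_\tau$ be a candidate. Suppose that $S_i\subseteq\SN$ for all $i$, that all contracta of $\op(\vec S)$ lie in $T_\tau$, and that each active position $i$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $S_i\lhd X_i$ and $\op(S_1,\dots,X_i,\dots,S_m)\subseteq T_\tau$, for some $X_i$;
\item[(b)] $S_i=T_{\rho_i}$ and $\lev(\rho_i)\leq k$.
\end{enumerate}
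Then $\op(\vec S)\subseteq T_\tau$.
\end{lemma}

\begin{proof}
By induction on the number of positions of type $\N$ for which (b) is used.

Suppose there is none. Take $X_i=\emptyset$ in case (b), using Lemma~\ref{lem:low}, and $X_i=S_i$ at inactive positions. Lemma~\ref{lem:product} gives $\op(\vec S)\lhd T_\tau$. A reduction from $\op(\vec S)$ to a $\lambda$-abstraction passes through a contractum, which lies in $U_\tau$. So $\op(\vec S)\subseteq U_\tau$, and (C2) applies.

Otherwise let $i$ be such a position, and put
\[
X:=\{t\in T_\N\mid\op(S_1,\dots,\{t\},\dots,S_m)\subseteq T_\tau\}.
\]
Replace $S_i$ by its subset $\Psi(X)$. Then position $i$ satisfies (a) with $X_i=X$, and the other hypotheses persist. The induction hypothesis gives $\Psi(X)\subseteq X$, so $X=T_\N$ by Lemma~\ref{lem:nat}.
\end{proof}

\begin{lemma}
$T_\rho$ is a candidate for every $\rho\in\Theta$.
\end{lemma}

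\begin{proof}
By induction on $\rho$. By Lemma~\ref{lem:low} we may assume that $\rho=\sigma\to\tau$ has level above $k$. If $t\in T_\rho$, then $tx\in T_\tau$, so $t\in\SN$. If also $t\tto\lambda x.b$ and $u\in T_\sigma$, then $b[x:=u]$ is a reduct of $tu\in T_\tau$. This proves (C1).

For (C2), let $S\subseteq U_\rho$ and $S\lhd T_\rho$. Apply Lemma~\ref{lem:closure} to application, with $S_1=S$, $X_1=T_\rho$ and $S_2=T_\sigma$. The contracta lie in $T_\tau$ because $S\subseteq U_\rho$. The first position satisfies (a) by the definition of $T_\rho$, and the second is inactive or satisfies (b). So $tu\in T_\tau$ for all $t\in S$ and $u\in T_\sigma$, that is, $S\subseteq T_\rho$.
\end{proof}

\begin{lemma}\label{lem:ops}
For types in $\Theta$ we have the following.
\begin{enumerate}
\item If $t\in T_{\sigma\to\tau}$ and $u\in T_\sigma$, then $tu\in T_\tau$.
\item If $t\in T_\N$, then $\suc t\in T_\N$.
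\item If $r\in T_\rho$, $s\in T_{\N\to\rho\to\rho}$ and $t\in T_\N$, then $\nrec\ r\ s\ t\in T_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds by definition if $\lev(\sigma\to\tau)>k$. Otherwise use Lemma~\ref{lem:closure} with (b) at both positions; the contracta lie in $T_\tau$ by (C1). Item (2) follows in the same way, and here there are no contracta.

For (3), let $X$ be the set of $t\in T_\N$ for which the claim holds for all $r$ and $s$. Apply Lemma~\ref{lem:closure} with $S_1=T_\rho$, $S_2=T_{\N\to\rho\to\rho}$, $S_3=\Psi(X)$ and $X_3=X$. Each of the first two positions is inactive or satisfies (b), and the third satisfies (a). A contractum is either some $r'\in S_1$, or $s'\,u\,(\nrec\ r'\ s'\ u)$ with $r'\in S_1$, $s'\in S_2$ and $u\in X$. The latter lies in $T_\rho$ by (1). Hence $\Psi(X)\subseteq X$, and Lemma~\ref{lem:nat} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:snA}
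$\ID_k$ proves that every $\Theta$-expression is strongly normalizing for $\to_A$.
\end{theorem}

\begin{proof}
Let $\theta$ be a simultaneous substitution that maps each free $x:\rho$ to a member of $T_\rho$, and each free $\alpha:\rho$ to a continuation $K\perp T_\rho$. We show by induction on $\Theta$-expressions that $t\theta\in T_\rho$ for terms $t:\rho$, and $c\theta\in\SN$ for commands $c$.

The cases of variables and $0$ are immediate, and the operators are covered by Lemma~\ref{lem:ops}. For a command we have $([\alpha]t)\theta\equiv\theta(\alpha)[t\theta]\in\SN$.

Consider $\lambda x.b:\sigma\to\tau$. The induction hypothesis gives $b\theta[x:=u]\in T_\tau$ for all $u\in T_\sigma$. Taking $u\equiv x$ shows $b\theta\in\SN$. As $T_\tau$ is closed under reduction, $\lambda x.b\theta\in U_{\sigma\to\tau}$. No reduct of this term is a $\mu$-abstraction, so (C2) applies.

Consider $\mu\alpha.c:\rho$. The induction hypothesis gives $c\theta[\alpha:=K]\in\SN$ for all $K\perp T_\rho$. By Facts~\ref{fact:zero} and~\ref{fact:basic}(2), $\{\mu\alpha.c\theta\}\lhd_0T_\rho$. No reduct of this term is a $\lambda$-abstraction, so it lies in $U_\rho$, and (C2) applies again.

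Finally take $\theta(x)\equiv x$ and $\theta(\alpha)\equiv[\alpha]\Box$.
\end{proof}

\subsection{Strong normalization of $\to_{AB}$}

We return to the full reduction ${\to}={\to_A}\cup{\to_B}$, and follow the postponement scheme of~\cite{GKM}.

\begin{lemma}\label{lem:post}
If $t_1\tto_Bt_2\to_At_3$, then $t_1\to_At_4\tto t_3$ for some $t_4$.
\end{lemma}

\begin{proof}
It suffices to treat one $B$-step, and to iterate from right to left. Let $\mu\alpha.[\alpha]u$ be its redex.
\begin{enumerate}
\item If the redex fills an active frame $F$, then $F[\mu\alpha.[\alpha]u]\to_A\mu\beta.[\beta]F[u]\to_BF[u]$. So $t_1\to_At_4\to_Bt_2$ for some $t_4$.
\item If it is the body of a command, then the step is also a $(\mu i)$-step. Take $t_4\equiv t_2$.
\item Otherwise it is the whole term, is the body of a $\lambda$-abstraction, or fills an inactive frame. No $A$-rule inspects such a position from above, so the $A$-redex is already present in $t_1$. Contract it to obtain $t_4$. The copies of the $B$-redex in $t_4$ are still $B$-redexes, and contracting them gives $t_3$.\qedhere
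\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:sn}
For every $k\leq\infty$, the calculus $\lmT_k$ is strongly normalizing. For each finite $\Theta$, the theory $\ID_k$ proves that all $\Theta$-terms are strongly normalizing in $\lmT_k$.
\end{theorem}

\begin{proof}
Let $k$ be finite and let $t$ be a $\Theta$-term. By Theorem~\ref{thm:snA} we can use induction on the length of the longest $\to_A$-reduction of $t$. Since $\to_B$ decreases size, an infinite reduction of $t$ begins with $t\tto_Bt_2\to_At_3$. Lemma~\ref{lem:post} gives $t\to_At_4\tto t_3$. But $t_4$ is strongly normalizing by the induction hypothesis, a contradiction.

For $k=\infty$, let $k'$ be the greatest level of a type in $\Theta$. By Fact~\ref{fact:basic}(4), a $\Theta$-term has the same reductions in $\lmT_\infty$ as in $\lmT_{k'}$.

Every term is a $\Theta$-term for some $\Theta$, and the axioms of $\ID_k$ are true of least fixed points. This gives the first claim.
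\end{proof}

\section{The strength of $\lmT_k$}\label{sec:strength}

The programs of Corollary~\ref{cor:extract} can reach a witness, but may reach other numerals as well. The following lemma lets us filter those out.

\begin{lemma}\label{lem:filter}
Let $q:\N\to\N$ be a closed term of $\mathbf T$, let $u:\N$ be closed, and put
\[
W(q,u):=\nrec\ (\lambda y.qy)\ (\lambda zpy.p(\suc y))\ u\ 0.
\]
If $u\red^*\num m$, then $W(q,u)\red^*q\,\num m$. If $W(q,u)\tto\num r$, then $r$ is in the range of the function computed by $q$.
\end{lemma}

\begin{proof}
The first claim is a direct computation. For the second we refine the typing. Add atomic types $\mathtt O$ and $\mathtt G$, which refine $\N$ and $\N\to\N$, and keep the usual typing rules at all types. Set aside \emph{counter variables} $y$, to which the usual rules for variables and abstraction do not apply. A \emph{counter} is a term $\suc^n0$ or $\suc^ny$. Add three rules:
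\begin{enumerate}
\item[(i)] A $\mathbf T$-term of type $\N$ has type $\mathtt O$ if its free variables are counter variables and all its numeral instances have values in the range of $q$.
\item[(ii)] If $w:\mathtt O$, then $\lambda y.w:\mathtt G$.
\item[(iii)] If $p:\mathtt G$ and $v$ is a counter, then $pv:\mathtt O$.
\end{enumerate}
Now $\lambda y.qy:\mathtt G$ and $\lambda zpy.p(\suc y):\N\to\mathtt G\to\mathtt G$, so $W(q,u):\mathtt O$.

The refined typing is preserved by ordinary and structural substitution, and by substituting a counter for a counter variable. Reducts of a term typed by (i) are typed by (i). A counter is normal and is not a $\mu$-abstraction, so a redex typed by (iii) has one of two forms. Either it is $(\lambda y.w)v$ with the abstraction typed by (ii), or it is $(\mu\alpha.c)v$, where the frame $\Box v$ takes $\mathtt G$ to $\mathtt O$. In both cases the result has type $\mathtt O$. All other redexes are treated as in the usual proof of subject reduction. Hence $\num r:\mathtt O$, which can only be derived by (i).
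\end{proof}

\begin{theorem}\label{thm:functions}
Let $k\leq\infty$. The following hold both for $\lmT_k$ and for $\lmV_k$.
\begin{enumerate}
\item The representable functions are exactly the provably recursive functions of $\ID_k$.
\item For closed $t:\N\to\N$, the length of the longest reduction of $t\,\num n$ is a provably recursive function of $\ID_k$. Every provably recursive function of $\ID_k$ is bounded by such a length function.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $t$, all terms $t\,\num n$ are $\Theta$-terms for one finite $\Theta$. By Theorem~\ref{thm:sn}, $\ID_k$ proves that each $t\,\num n$ has a finite reduction tree. The largest numeral in this tree and its height are primitive recursive in the tree. This gives both upper bounds.

Conversely, let $f$ be provably recursive by means of $g$ and $h$, and let $t_0$ be the term of Corollary~\ref{cor:extract}. By strong normalization, $t_0\,\num n\red^*\num m$ for some $m$ with $g(n,m)=0$. Let $q$ be a $\mathbf T$-term such that $q\,\num n\,\num m$ has the value $h(m)$ if $g(n,m)=0$, and $0$ otherwise. Put $t:=\lambda x.W(qx,t_0x)$.

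By Lemma~\ref{lem:filter} we have $t\,\num n\red^*\num{f(n)}$. A reduction from $t\,\num n$ to a numeral must contract the outer $\beta$-redex, so that numeral is a reduct of $W(q\,\num n,t_0\,\num n)$. By the same lemma it is $0$ or $\num{f(n)}$. Thus $t$ represents $f$ in both calculi.

Finally, $\lambda x.\nrec\ 0\ (\lambda zp.p)\ (tx)$ applied to $\num n$ has a $\red$-reduction of length at least $f(n)$.
\end{proof}

\begin{theorem}\label{thm:con}
Let $k\leq\infty$. Then $\PA$ proves that the following are equivalent:
\begin{enumerate}
\item $\lmT_k$ is strongly normalizing;
\item $\lmV_k$ is strongly normalizing;
\item $\ID_k$ is $1$-consistent.
\end{enumerate}
In particular, $\ID_k$ proves none of them.
\end{theorem}

\begin{proof}
We argue in $\PA$. Clearly (1) implies (2).

Assume (3). The proofs in Theorem~\ref{thm:sn} are built primitive recursively from $\Theta$, by repeating fixed arguments for each level and each type. So for every term $t$, the theory $\ID_k$ proves the $\Sigma^0_1$ sentence saying that $t$ has a finite reduction tree. Hence (1) holds.

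Assume (2). Then every closed $\mathbf T$-term of type $\N$ reduces to a numeral. By G\"odel's functional interpretation this implies, finitistically, that $\PA$ is consistent~\cite{AF}. Suppose $\ID_k$ proves $\exists y\;g(y)=0$. Take $t$ from Corollary~\ref{cor:extract}, with a dummy variable $x$, and let $i$ exceed the height of the $\red$-reduction tree of $t\,0$. If that finite tree contained no numeral $\num m$ with $g(m)=0$, then $\PA$ would refute the statement of the corollary for this $i$ by direct computation. But $\PA$ also proves that statement. So a witness exists, and (3) holds.

The last claim follows from the second incompleteness theorem.
\end{proof}

\section{Conclusions and further work}

Strong normalization of $\lmT$ survives the addition of the unrestricted recursor and of all symmetric structural rules, and so it holds for the call-by-value fragments. Allowing these rules up to type level $k$ gives exactly the strength of $k$ iterated fixed points.

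The additional functions depend on non-determinism. If every $t\,\num n$ has a unique normal form, then that normal form is already reached in $\lmT$, so the function represented by $t$ is provably recursive in $\PA$ by~\cite{GKM}. What $(\mu V)$ changes is how large the results of the other reduction orders can be.

We have allowed recursors of all types throughout. It would be interesting to find the ordinals of the fragments in which the level of the recursor is bounded too. We have also not considered confluence of the call-by-value fragments.

\end{document}
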